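# Stochastic spikes and strong noise limits with any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong noise limit of stochastic differential equations with any number of components, finite or infinite, whose attractive fixed points are weakly perturbed. The linearized equation is assumed irreducible and aperiodic, and no ellipticity is required. The scaling is set by the positive zero $\kappa$ of the moment Lyapunov exponent. The limit is a Markov chain on the fixed points decorated with Poisson spikes, and the rate of spikes higher than a small $\rho$ grows like $\rho^{-\kappa}$. Generically, the perturbation affects the law of the spikes only through two constants per fixed point. This answers, for generic linearizations, a question of Bauer and Bernard. We give applications to the homodyne detection of multi-level atoms and to magnetic bursts in the Kazantsev model of turbulent induction.

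## 1 Introduction

Consider the stochastic differential equation (SDE) in $\mathbb R^d$

$$dX_t=\lambda^2\big(b_0(X_t)+\epsilon a_0(X_t)\big)dt+\lambda\sum_{k=1}^m\big(b_k(X_t)+\epsilon a_k(X_t)\big)dB^k_t .\tag{1}$$

The vector fields are $C^2$ with bounded first and second derivatives, and $b_k(0)=0$ for all $k$.

For a class of equations with $d=1$, Bauer and Bernard [BB] showed that the trajectory turns into a Poisson process of spikes when $\lambda\to\infty$ and $\epsilon\to0^+$ at matched rates. Wider one-dimensional classes were treated in [KL, BCCNP]. Bauer and Bernard asked what the spike process is when there are several components, whether it is still universal, and whether it is related to intermittency in turbulence. The difficulty is that all these works rest on the scale function, which has no direct analogue for $d>1$.

Our answer involves the linearization of (1) at $\lambda=1$. With $A_k=Db_k(0)$, define a matrix $G_t$ and a vector $Y_t$ by $G_0=1$, $Y_0=0$ and

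$$\begin{aligned}dG_t&=A_0G_t\,dt+\sum_{k\ge1}A_kG_t\,dB^k_t,\\ dY_t&=(A_0Y_t+a_0(0))\,dt+\sum_{k\ge1}(A_kY_t+a_k(0))\,dB^k_t .\end{aligned}\tag{2}$$

The moment Lyapunov exponent

$$\Lambda(q)=\lim_{n\to\infty}\frac1n\log\mathbb E\|G_n\|^q$$

is convex and vanishes at $0$. If it takes both signs on $(0,\infty)$, it has a unique zero $\kappa>0$.

Informally, the perturbation keeps producing fluctuations of size $\epsilon$, and the noise amplifies each of them to size one with probability of order $\epsilon^\kappa$. This suggests the *scaling limit*

$$\lambda\to\infty,\qquad\epsilon\to0^+,\qquad\lambda^2\epsilon^\kappa=J\ \text{ fixed}.$$

We call the perturbation *trivial* if some $y$ satisfies $G_ty+Y_t\equiv y$. This means that $A_ky+a_k(0)=0$ for all $k$, so that to first order the fixed point is merely displaced.

A spike now has a shape as well as a height. Let $\mathcal Z$ be the set of fixed points, for the moment $\{0\}$. Let $\mathcal W$ be the Polish space of continuous paths indexed by $[-\infty,\infty]$, modulo time shifts, with distance $\inf_s\sup_t|w(t+s)-w'(t)|$. A path defined on an interval is extended by constants. The height of $w$ is $\mathrm{ht}(w)=\sup_t\mathrm{dist}(w(t),\mathcal Z)$.

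A *spike* of $X$ is a completed excursion at distance more than $\sqrt\epsilon$ from $\mathcal Z$. Its *date* is its starting time. Its *shape* is the element of $\mathcal W$ obtained by parametrizing it with the fast time $\lambda^2t$.

We say that the spikes converge if, for every $T$ and every small $\rho$ outside a countable set, the list of dates and shapes of the spikes higher than $\rho$ in $[0,T]$ converges in law, and the durations of these spikes tend to $0$.

**Theorem 1.** *Assume that:*

*a) at $\epsilon=0$, every solution of (1) tends to $0$ almost surely;*

*b) $A_0,\dots,A_m$ have no common invariant subspace other than $\{0\}$ and $\mathbb R^d$;*

*c) the top Lyapunov exponent of $G$ is negative and simple, and $\Lambda(q)>0$ for some $q>0$.*

*Let $X_0=0$. In the scaling limit, the spikes converge to a Poisson point process on $\mathbb R_+\times\mathcal W$ with intensity*

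$$J\,dt\;\mathbf n(dw),\qquad\mathbf n=c_+\mathbf n_++c_-\mathbf n_- .$$

*The measures $\mathbf n_\pm$ depend only on the unperturbed equation. The constants $c_\pm\ge0$ depend only on the $A_k$ and $a_k(0)$. If the perturbation is trivial, then $\mathbf n=0$. Otherwise there is $c\in(0,\infty)$ such that*

$$\mathbf n(\mathrm{ht}>\rho)\sim c\,\rho^{-\kappa}\qquad(\rho\to0).$$

Condition b) and the simplicity in c) are generic. They hold whenever the matrices of the Stratonovich form of (2) generate the Lie algebra $\mathfrak{gl}_d$ [GM], so one Brownian motion can suffice in any dimension. Two constants are already needed for $d=1$, where spikes can point up or down.

**Corollary 1.** *Start instead from $x$ with $|x|<\rho$, and let $\pi$ be the probability that the unperturbed solution ever leaves the ball of radius $\rho$. For all but countably many $\rho$, the law of the exit time from this ball converges to*

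$$\pi\,\delta_0+(1-\pi)\,\mathrm{Exp}\big(J\,\mathbf n(\mathrm{ht}>\rho)\big).$$

We deduce Theorem 1 from a statement that allows infinitely many components and several fixed points. Let (1) now be an equation in a real separable Hilbert space $H$, possibly with unbounded coefficients. Let $\mathcal Z$ be a finite set of fixed points of the equation at $\epsilon=0$. We assume that (1) and its linearizations (2) have unique global strong solutions with continuous paths. We write $X^{\epsilon,x}$ for the solution with $\lambda=1$ started at $x$.

The following conditions are imposed at each $z\in\mathcal Z$, taken as the origin.

*i) Regularity.* For all finite $q,T,R$ there is $C$ such that, for $|x|,|y|\le R$ and $\epsilon\le1$,

$$\big\|\sup_{t\le T}|G_tx|\big\|_{L^q}\le C|x|,\qquad\big\|\sup_{t\le T}|Y_t|\big\|_{L^q}\le C,$$

$$\Big\|\sup_{t\le T}\big|X^{\epsilon,x}_t-X^{0,y}_t-G_t(x-y)-\epsilon Y_t\big|\Big\|_{L^q}\le C(|x|+|y|+\epsilon)(|x-y|+\epsilon).\tag{3}$$

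*ii) Compactness.* $G_1$ is a random compact operator whose norm has moments of all orders. The laws of $X^{0,x}_1$, $|x|\le1$, are tight.

*iii) Exponent.* $\Lambda$ takes both signs on $(0,\infty)$. We denote its positive zero by $\kappa_z$.

*iv) Irreducibility.* The only closed invariant subspaces are $\{0\}$ and $H$. A set $F$ is called invariant if $G_tx\in F$ almost surely for all $x\in F$ and $t\ge0$.

*v) Aperiodicity.* Let $\mathcal O(x)$ be the closure of the union over $t\ge0$ of the supports of $G_tx$. Call $s>0$ a *multiplier* if each $\mathcal O(x)$, $x\neq0$, contains nonzero vectors $x_n$ such that $x_n/|x_n|$ converges and $|x_{n+1}|/|x_n|\to s$. The multipliers generate a dense subgroup of $(0,\infty)$.

There is also one global condition.

*vi) Attraction.* At $\epsilon=0$, every solution converges almost surely to a point of $\mathcal Z$.

**Theorem 2.** *Assume i)–vi), and let $\kappa_*=\min_z\kappa_z$.*

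*(A) At each fixed point $z$, taken as the origin, the vague limits*

$$\mathbf n_x=\lim_{s\to0}s^{-\kappa_z}\,\mathrm{Law}(X^{0,sx}),\qquad\mathbf n^z=\lim_{n\to\infty}\frac1n\,\mathbb E\,\mathbf n_{Y_n}\tag{4}$$

*exist. If the perturbation is trivial at $z$, then $\mathbf n^z=0$. Otherwise $\mathbf n^z(\mathrm{ht}>\rho)\sim c_z\rho^{-\kappa_z}$ as $\rho\to0$, with $0<c_z<\infty$.*

*(B) Let $X_0\in\mathcal Z$ and $\lambda^2\epsilon^{\kappa_*}=J$. As $\epsilon\to0$, the spikes converge to those of the following process. While it sits at $z$, it emits spikes with Poisson intensity $J\,dt\,\mathbf n^z(dw)$ if $\kappa_z=\kappa_*$, and emits none otherwise. After a spike $w$ it sits at $w(+\infty)$. On each $[0,T]$, the graph of $X$ converges in law, for the Hausdorff distance, to the graph of this Markov chain with the range of each spike attached at its date.*

*(C) Suppose that, at $z$, there is a unit vector $e$ such that $\overline{\mathbb R_+\mathcal O(x)}$ contains $e$ or $-e$ for every $x\ne0$. Then $\mathbf n^z=c_+\mathbf n_e+c_-\mathbf n_{-e}$, with constants $c_\pm\ge0$ determined by (2). If this set always contains $e$, then $\mathbf n^z$ is a multiple of $\mathbf n_e$.*

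Vague convergence is tested against the class $\mathcal T$ of bounded Lipschitz functions on $\mathcal W$ that vanish on $\{\mathrm{ht}\le\rho\}$ for some $\rho>0$.

Section 2 presents two applications. Section 3 studies the linearized equation, and Section 4 compares it with the full equation. Theorem 2 is proved in Section 5 and Theorem 1 in Section 6. Section 7 relates both to earlier work.

## 2 Motivation from quantum mechanics and turbulence

### 2.1 Homodyne detection of a multi-level atom

Take a real pure state $\psi\in\mathbb R^{d+1}$, up to sign, monitored through a real matrix $L$. It solves

$$d\psi=\lambda^2\Big(\Omega+\epsilon\Omega'-\tfrac12L^TL+\langle L\rangle L-\tfrac12\langle L\rangle^2\Big)\psi\,dt+\lambda\big(L-\langle L\rangle\big)\psi\,dB,$$

where $\langle L\rangle=\langle\psi,L\psi\rangle$ and $\Omega,\Omega'$ are antisymmetric. Assume that the ground state $e_0$ satisfies $Le_0=\Omega e_0=0$. For $x\perp e_0$, write $Lx=A_1x+\langle f,x\rangle e_0$ with $A_1x\perp e_0$, and assume $f\ne0$. The linearization at $e_0$ has matrices $A_1$ and

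$$A_0=\Omega-\tfrac12(A_1^TA_1+ff^T).$$

Theorem 1 extends to compact manifolds (Section 6). Suppose that b) and c) hold. We check that a) is then automatic and that $\kappa>2$.

Since $\frac d{dt}\mathbb E|G_tx|^2=-\mathbb E\langle f,G_tx\rangle^2$, the quadratic form $\mathbb E|G_tx|^2$ decreases to a form $Q$ with $\mathbb EQ(G_tx)=Q(x)$. If $Q\ne0$, a unit vector maximizing $Q$ must have $\mathbb E|G_tx|^2\equiv1$. Then $\mathcal O(x)\subset f^\perp$, contrary to b). Thus $Q=0$ and $\Lambda(2)<0$.

By the Lindblad equation, the excited population $P_t=1-\langle e_0,\psi_t\rangle^2$ at $\epsilon=0$, $\lambda=1$ is a supermartingale with mean $\mathbb E|G_tx|^2$, where $x$ is the excited part of $\psi_0$. So it tends to $0$ almost surely.

For a non-trivial drive $\Omega'$, spikes of the population above a small level $P$ therefore occur at a rate of order $P^{-\kappa/2}$, with $\kappa/2>1$. In the non-demolition examples of [BB] this exponent equals $1$.

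### 2.2 Magnetic bursts in a random flow

In the Kazantsev model [Ka], a magnetic field is transported and stretched by an incompressible velocity field that is white in time. Let $H$ consist of the divergence-free, zero-mean $L^2$ fields on $(\mathbb R/2\pi\mathbb Z)^3$. Set $L_{\mathbf u}X=(X\cdot\nabla)\mathbf u-(\mathbf u\cdot\nabla)X$. In a weak uniform external field $\epsilon\mathbf b$, $\mathbf b\ne0$, the induced field solves

$$dX=\lambda^2D\,\Delta X\,dt+\lambda\sum_kL_{\mathbf u_k}(X+\epsilon\mathbf b)\circ dB^k,\qquad D>0.\tag{5}$$

The $\mathbf u_k$ form finitely many pairs $\mathbf a\cos(\mathbf q\cdot\mathbf x)$, $\mathbf a\sin(\mathbf q\cdot\mathbf x)$, with $\mathbf q\in\mathbb Z^3$ and $\mathbf a\perp\mathbf q$. We assume that their span $\mathcal U$ contains all such fields with $|\mathbf q|\le1$.

**Proposition 1.** *Suppose that the flow is below the dynamo threshold, that is, $\lim n^{-1}\mathbb E\log\|G_n\|<0$. This holds for large $D$. Then i)–vi) hold. In the scaling limit, the magnetic bursts form a Poisson process with intensity $c(\mathbf b)J\,dt\,\mathbf n_e(dw)$, where $c(\mathbf b)>0$ and $\mathbf n_e$ does not depend on $\mathbf b$. Bursts whose energy exceeds $E$ occur at a rate proportional to $E^{-\kappa/2}$.*

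In particular, the shape of a burst keeps no memory of the direction of the field that seeded it. The proof is in the appendix. Bursts near the dynamo threshold have been observed numerically in other flows [SOFAL].

## 3 The linearized equation

In Sections 3–5 we assume i)–vi) and use the fast time, so that $\lambda=1$. We place one fixed point at the origin, write $\kappa$ for its exponent, and set

$$p=\kappa+1,\qquad\alpha=\tfrac12\min(1,\kappa_*),\qquad P_tf(x)=\mathbb Ef(G_tx).$$

At integer times, $G_n=g_n\cdots g_1$ and $Y_n=g_nY_{n-1}+y_n$, where the pairs $(g_n,y_n)$ are i.i.d. Submultiplicativity gives $\mathbb E\|G_n\|^q\ge e^{n\Lambda(q)}$. For $0<q<\kappa$ these moments decay exponentially. We shall use several times that the closed span of an invariant set is invariant.

### 3.1 Growth of the linear flow

Since $G_1$ is compact, we can fix a finite rank orthogonal projection $\Pi$ and $\eta_0>0$ such that

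$$\zeta=\eta_0\|G_1\|+\|(1-\Pi)G_1\|$$

satisfies $\mathbb E\zeta^\kappa\le\frac14$. Then $\mathbb E\zeta^q\le\frac12$ for $q\in[\kappa/2,\kappa]$.

Call an operator $g\ne0$ *good* if $\|g\Pi\|\ge\eta_0\|g\|$. If $g$ is not good, then $\|gG_1\|\le\zeta\|g\|$. Hence, for every nondecreasing $F\ge0$,

$$\mathbb EF(\|G_{n+1}\|)\le\mathbb E\big[F(\|G_n\|\|G'\|);\,G_n\text{ good}\big]+\mathbb EF(\zeta'\|G_n\|),\tag{6}$$

where $(G',\zeta')$ is an independent copy of $(G_1,\zeta)$.

Let $\xi$ be a random vector whose support spans a dense subspace. Then there is $c>0$ such that

$$\mathbb P\big(|g\xi|>c\|g\|\big)\ge c\quad\text{for every good }g.\tag{7}$$

Indeed, $|g\xi|\ge\|g\|\,|\langle f,\xi\rangle|$ for some $f$ in the weakly compact set $\{|f|\le1,\ |\Pi f|\ge\eta_0\}$. On this set, $f\mapsto\mathbb E\min(1,|\langle f,\xi\rangle|)$ is weakly continuous and positive.

We also need the operator $\mathcal K$ on finite measures on the unit sphere given by

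$$\mathcal K\nu(\phi)=\int\mathbb E\big[|G_1x|^\kappa\,\phi(G_1x/|G_1x|)\big]\,\nu(dx).$$

It is weakly continuous, and it maps any family of bounded mass to a tight family. For the latter, discard an arbitrarily small mass so that $G_1$ lies in a compact set of compact operators and $|G_1x|$ is bounded below. The remaining directions form a relatively compact set.

**Lemma 1.** *We have $\sup_n\mathbb E\|G_n\|^\kappa<\infty$, and for all $R>0$,*

$$N(R):=\sum_{n\ge0}\mathbb P(\|G_n\|>R)\le CR^{-\kappa}.$$

**Proof:** Let $\xi_0$ have a law $\nu_0$ with full support on the sphere. By (6) and (7),

$$\mathbb E\|G_{n+1}\|^\kappa\le C\,\mathbb E|G_n\xi_0|^\kappa+\tfrac12\mathbb E\|G_n\|^\kappa.\tag{8}$$

Since $\mathbb E\|G_n\|^\kappa\ge1$, the masses $\mathbb E|G_n\xi_0|^\kappa$ of the measures $\mathcal K^n\nu_0$ have an infinite sum. They grow subexponentially. Normalize $\sum_n\beta^n\mathcal K^n\nu_0$ and let $\beta\uparrow1$. By tightness we obtain a probability measure $\nu$ with $\mathcal K\nu=\nu$.

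In polar coordinates, let $\mathsf m=\nu\otimes\kappa s^{-\kappa-1}ds$. As measures on $H\setminus\{0\}$, we have $\mathsf mP_1=\mathsf m$. Moreover

$$\mathsf mP_t(|x|>R)=R^{-\kappa}\int\mathbb E|G_tx|^\kappa\,\nu(dx),$$

and the integral is periodic in $t$, hence bounded.

Let $V=\sum_{n\ge0}P_n$, let $\mathsf m_0$ be the restriction of $\mathsf m$ to $1\le|x|\le2$, and let $\mu=\mathsf m\wedge\mathsf m_0V$. Then $\mu\neq0$ and $\mu P_1\le\mu$. Also $\mu P_n(|x|>R)\to0$, because $N(R/2)<\infty$. It follows that $\mathsf m'=\mu-\mu P_1$ is nonzero and that $\mathsf m'V=\mu\le\mathsf m$.

Let $\mathsf m_1$ be a normalized restriction of $\mathsf m'$ to an annulus. Enumerate the nonnegative rationals as $t_1,t_2,\dots$, and let $\xi$ have law $\sum_j2^{-j}\mathsf m_1P_{t_j}$. The support of $\xi$ is invariant, so (7) applies to $\xi$ by irreducibility. The bounds above give

$$\sup_n\mathbb E|G_n\xi|^\kappa<\infty,\qquad\sum_n\mathbb P(|G_n\xi|>R)\le CR^{-\kappa}.$$

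The first assertion follows from (8) with $\xi$ in place of $\xi_0$. Taking $F=1_{(R,\infty)}$ in (6) and summing over $n$ gives

$$N(R)\le CR^{-\kappa}+\mathbb EN(R/\zeta).$$

Iterate this $k$ times. The explicit terms add up to at most $2CR^{-\kappa}$. The remainder is $O(2^{-k})$, because $N(R)\le C'R^{-\kappa/2}$ by Markov's inequality. $\square$

### 3.2 Harmonic functions

The following space replaces the scale function. Let $\mathcal H$ consist of the functions $v$ on $H$ such that $v(0)=0$, $P_tv=v$ for all $t$, and for every $\eta>0$ there is $C_\eta$ with

$$|v(x)-v(y)|\le\eta|x|^\kappa+C_\eta|x-y|^\kappa.\tag{9}$$

We call $v$ *Hölder* if it satisfies the stronger bound

$$|v(x)-v(y)|\le C|x-y|^\alpha(|x|+|y|)^{\kappa-\alpha}.$$

We write $v_s(x)=s^{-\kappa}v(sx)$, and call $v$ homogeneous if $v_s=v$ for all $s>0$. The constants in (9) are the same for all $v_s$.

If $\phi$ is Hölder and $\phi(0)=0$, then by Lemma 1 the functions $P_t\phi$ are uniformly Hölder. So $T^{-1}\int_0^TP_t\phi\,dt$ has Hölder limit points in $\mathcal H$ as $T\to\infty$.

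Let $h$ be such a limit point for $\phi=|\cdot|^\kappa$. It is even and homogeneous, and $\nu(h)>0$. Since $h(x+y)\le2^\kappa(h(x)+h(y))$, its zeros form a closed invariant subspace. Hence $h>0$ away from $0$. Averaging $|v|\le CP_t|\cdot|^\kappa$ over $t$ shows that $|v|\le Ch$ for every $v\in\mathcal H$.

**Lemma 2.** *Every $v\in\mathcal H$ is homogeneous. Under the hypothesis of Theorem 2(C), there are nonnegative $h_\pm\in\mathcal H$ such that $v=v(e)h_++v(-e)h_-$ for all $v\in\mathcal H$. If $\overline{\mathbb R_+\mathcal O(x)}$ always contains $e$, then $\mathcal H=\mathbb Rh$.*

**Proof:** Let $f\in\mathcal H$ and $\beta=\sup f/h$. We first show that $\beta$ is approached along a sequence whose directions converge.

Take $x$ with $f(x)/h(x)>\beta-\delta$. By the definition of $h$, there is $t$ with $\mathbb E|G_tx|^\kappa\le2h(x)$. Consider the probability with density $h(G_{t+1}x)/h(x)$. By the tightness property of $\mathcal K$, the direction of $G_{t+1}x$ lies with probability at least $\frac12$ in a compact set that does not depend on $x$. The nonnegative variable $\beta-(f/h)(G_{t+1}x)$ has mean less than $\delta$. So $f/h>\beta-2\delta$ at some point whose direction is in this compact set.

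We now adapt the extremal argument of Choquet and Deny. Let $s$ be a multiplier, let $f=v_s-v$, and suppose that $\beta>0$. Choose a maximizing sequence $x'_n$ with $x'_n/|x'_n|\to\theta$. A subsequence of $v_{|x'_n|}$ converges uniformly on compact sets to some $\tilde v\in\mathcal H$. The harmonic function $\beta h-(\tilde v_s-\tilde v)$ is nonnegative and vanishes at $\theta$, so it vanishes on $\mathcal O(\theta)$.

Take $x_n\in\mathcal O(\theta)$ as in v), and let $\psi=\tilde v/h$. Then $\psi(sx_n)-\psi(x_n)=\beta$, while $\psi(x_{n+1})-\psi(sx_n)\to0$ by (9). This contradicts the boundedness of $\psi$. Hence $v_s\le v$, and applying this to $-v$ gives $v_s=v$. The set of $s$ with $v_s=v$ is a closed group, so $v$ is homogeneous by v).

By the first step, $v/h$ now attains its maximum at some $\theta$. It is then constant on $\overline{\mathbb R_+\mathcal O(\theta)}\setminus\{0\}$. The same holds for the minimum. Under the hypothesis of (C), both extreme values are therefore attained in $\{e,-e\}$, and $\dim\mathcal H\le2$.

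If the dimension is $2$, let $h_\pm$ be the basis dual to evaluation at $\pm e$. If it is $1$, let $h_\pm=h/(2h(e))$. If $e$ is always reached, the maximum and the minimum coincide. $\square$

### 3.3 The effect of the perturbation

**Lemma 3.** *We have $\mathbb E|Y_n|^\kappa\le Cn$. For every $v\in\mathcal H$ the limit*

$$\Phi(v)=\lim_{n\to\infty}n^{-1}\,\mathbb Ev(Y_n)$$

*exists. If the perturbation is trivial, then $\Phi=0$. Otherwise $\Phi(h)>0$.*

**Proof:** Set $\hat G_n=g_1\cdots g_n$. Then $Y_n$ has the law of $S_n=\sum_{k=1}^n\hat G_{k-1}y_k$, which converges to a limit $S$ in $L^q$ for every $q<\kappa$.

For Hölder $\phi$, it follows that $\mathbb E\phi(Y_{k+1})-\mathbb EP_1\phi(Y_k)$ is bounded in terms of the Hölder constant, and that it converges as $k\to\infty$. Telescoping with $\phi=P_{n-k-1}|\cdot|^\kappa$ gives $\mathbb E|Y_n|^\kappa\le Cn$. Taking $\phi=v$ shows that $\Phi(v)$ exists when $v$ is Hölder.

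A general $v\in\mathcal H$ is homogeneous and uniformly continuous on the sphere. So it lies within $\delta|x|^\kappa$ of a Hölder function, for any $\delta>0$. After averaging over time, it lies within $C\delta|x|^\kappa$ of a Hölder element of $\mathcal H$. Hence $\Phi(v)$ exists.

If the perturbation is trivial, then $Y_n=y-G_ny$, and $\Phi=0$ by Lemma 1. Assume from now on that it is not trivial.

The law of $S$ is the unique stationary law of $x\mapsto G_1x+Y_1$, so it is stationary in continuous time too. The differences of points of its support therefore span an invariant subspace, which is nonzero and hence dense. Apply (7) to the difference of two independent copies of $S$. This symmetrization, familiar from the scalar case [Go], gives

$$\mathbb P(|x+gS|>c\|g\|)\ge c\quad\text{for all $x$ and all good $g$.}$$

Consider the indices $n$ for which $\hat G_n$ is good and $R<\|\hat G_n\|\le2R$. Let $\tau$ be the first of them. Their mean number is at most $N(\frac12)\,\mathbb P(\tau<\infty)$. On $\{\tau<\infty\}$ we have $S=S_\tau+\hat G_\tau S'$, with $S'$ an independent copy of $S$. So $\mathbb P(\tau<\infty)\le C\,\mathbb P(|S|>cR)$.

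Multiply by $R^q$, sum over dyadic $R$, and use (6). Uniformly in $q\in[\kappa/2,\kappa)$, we obtain

$$\frac1{1-e^{\Lambda(q)}}\le\sum_n\mathbb E\|G_n\|^q\le2+C\,\mathbb E|S|^q.$$

As $\Lambda$ is locally Lipschitz, $\mathbb E|S|^q\ge c/(\kappa-q)$ for $q$ close to $\kappa$.

Take $q=\kappa-A/n$. Interpolation between the exponents $\kappa/2$ and $\kappa$ gives $\mathbb E\|G_n\|^q\le Ce^{-cA}$. For a large fixed $A$, the identity $S=S_n+\hat G_nS'$ then gives $\mathbb E|S|^q\le2^\kappa\,\mathbb E|S_n|^q+\frac12\mathbb E|S|^q$. Therefore $\mathbb E|Y_n|^\kappa\ge cn$ for large $n$.

It remains to replace the norm by $h$. Since $h=P_1h$ and $G_1$ is compact, $h$ is weakly continuous on the unit ball. Let $\Pi'$ be a finite rank projection. Then $h$ is bounded below on $\{|x|\le1,\ |\Pi'x|\ge\frac12\}$, so

$$|x|^\kappa\le C_{\Pi'}h(x)+2^\kappa|(1-\Pi')x|^\kappa.$$

Also $\mathbb E|(1-\Pi')Y_n|^\kappa\le Cn\,\mathbb E\|(1-\Pi')G_1\|^\kappa+C$. Choosing $\Pi'$ large gives $\Phi(h)>0$. $\square$

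## 4 An effective linearization lemma

On its way from size $\epsilon$ to size one, a spike crosses an unbounded number of scales. The next lemma shows that linearization errors do not accumulate along the way. We give $H\oplus H$ the norm $|x|+|y|$ and let $g_n$ act on both components.

**Lemma 4.** *There are constants $\delta_0,C>0$ with the following property. Let $0\le r_0\le r$. Let $Z_n$ be an adapted process in $H\oplus H$ with deterministic $Z_0$, $|Z_0|\le r$. Let $\tau$ be the first $n$ with $|Z_n|\notin[r_0,r]$. Suppose that on $\{n<\tau\}$,*

$$\mathbb E\big[\,|Z_{n+1}-g_{n+1}Z_n|^p\,\big|\,\mathcal F_n\big]^{1/p}\le\delta_0\big(r_0+|Z_n|^2/r\big).$$

*Then*

$$\mathbb E\sum_{n\le\tau}|Z_n|^p\le Cr|Z_0|^\kappa,\qquad\text{and, if }r_0>0,\qquad\mathbb E\tau\le C(|Z_0|/r_0)^\alpha.$$

**Proof:** Fix $\rho>0$. Let $f(x)=\min(1,(2|x|/\rho-1)_+)$ and $U=\sum_nP_nf$. Lemma 1 gives $U(x)\le C(|x|/\rho)^\kappa$, and also

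$$\sum_n\mathbb E\big[\|G_n\|^\alpha;\ \|G_n\|>R\big]\le CR^{\alpha-\kappa}.$$

Now $|f(x)-f(y)|$ is at most $(2|x-y|/\rho)^\alpha$, and it vanishes unless $|x|+|y|>\rho/2$. Hence

$$|U(x)-U(y)|\le C\rho^{-\kappa}|x-y|^\alpha(|x|+|y|)^{\kappa-\alpha}.$$

Since $P_1U=U-f$, we have on $\{n<\tau\}$

$$\mathbb E[U(Z_{n+1})\mid\mathcal F_n]\le U(Z_n)-f(Z_n)+C\rho^{-\kappa}\Delta_n,$$

where $\Delta_n=\delta_0^\alpha\big(r_0^\alpha|Z_n|^{\kappa-\alpha}+r^{-\alpha}|Z_n|^{\kappa+\alpha}\big)$.

Let $\Sigma_k=\mathbb E\sum_{n<\tau\wedge k}\Delta_n$, which is finite. Summing over $n$ and using $U\ge f$ gives, for every $\rho>0$,

$$\mathbb E\sum_{n\le\tau\wedge k}1_{\{|Z_n|>\rho\}}\le C\rho^{-\kappa}\big(|Z_0|^\kappa+\Sigma_k\big).\tag{10}$$

Before $\tau$ we have $r_0\le|Z_n|\le r$. Integrating (10) over this range gives $\Sigma_k\le C\delta_0^\alpha(|Z_0|^\kappa+\Sigma_k)$. For small $\delta_0$, this yields $\Sigma_k\le|Z_0|^\kappa$.

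A second integration of (10) gives $\mathbb E\sum_{n<\tau}|Z_n|^p\le Cr|Z_0|^\kappa$. The term $n=\tau$ is controlled by $\mathbb E[|Z_{n+1}|^p\mid\mathcal F_n]\le C|Z_n|^p$, which holds for $n<\tau$.

For the bound on $\tau$, use $U=\sum_nP_n|\cdot|^\alpha$ instead. It satisfies $|U(x)-U(y)|\le C|x-y|^\alpha$. For small $\delta_0$ and $n<\tau$, we get $\mathbb E[U(Z_{n+1})\mid\mathcal F_n]\le U(Z_n)-\frac12|Z_n|^\alpha$. Sum over $n$. $\square$

By (3), the one-step error $X_{n+1}-g_{n+1}X_n$ has conditional $L^p$ norm at most $C(\epsilon+|X_n|^2)$ when $|X_n|\le1$. Fix a large constant $K$. Let $\sigma$ be the first integer time at which $\mathrm{dist}(X,\mathcal Z)<K\epsilon$, so that $\sigma=\infty$ if $\epsilon=0$.

Lemma 4 applies to $Z=(X,0)$ with $r_0=K\epsilon$ and $r=1/K$. Using i) between integer times, we obtain, for small $\epsilon$ and all $x$ and $\rho>0$,

$$\mathbb P\Big(\sup_{t\le\sigma}|X^{\epsilon,x}_t|>\rho\Big)\le C_\rho|x|^\kappa.\tag{11}$$

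The second component of $Z$ will carry a magnified error. Below, $\omega(r)$ denotes any quantity that tends to $0$ with $r$, uniformly in $x$ and $\epsilon$.

**Lemma 5.** *Let $r\le1/K$, $\epsilon\le r^2$, $|x|\le r$ and $X=X^{\epsilon,x}$. Set*

$$Z_n=\Big(X_n,\ \frac{X_n-G_nx}{Kr}\Big).$$

*Let $\tau$ be the exit time of $|Z_n|$ from $[\epsilon/r,r]$. Let $\mathcal E=\{\tau<\infty,\ |Z_\tau|>r\}$ and $M=\sup_{t\le\tau}|X_t|$. Then*

$$\mathbb P(\mathcal E)\le C(|x|/r)^\kappa,\qquad\mathbb E[|Z_\tau|^\kappa;\mathcal E]\le C|x|^\kappa,\qquad\mathbb EM^p\le Cr|x|^\kappa,\tag{12}$$

*and $\mathbb E\tau\le C(|x|/\epsilon)^\alpha$ if $\epsilon>0$. For each $v\in\mathcal H$,*

$$\big|v(x)-\mathbb E[v(X_\tau);\mathcal E]\big|\le\omega(r)|x|^\kappa+C(\epsilon/r)^\kappa.\tag{13}$$

**Proof:** The one-step error of $Z$ has conditional $L^p$ norm at most $(C/K)(\epsilon/r+|Z_n|^2/r)$. So Lemma 4 applies. Together with i), it gives (12) and the bound on $\mathbb E\tau$.

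We have $|G_nx|\le|Z_n|$, and $Z_n\to0$ on $\{\tau=\infty\}$. Optional stopping and dominated convergence give $v(x)=\mathbb E[v(G_\tau x);\tau<\infty]$. Exit from below contributes at most $C(\epsilon/r)^\kappa$. On $\mathcal E$, (9) gives $|v(G_\tau x)-v(X_\tau)|\le(\eta+C_\eta(Kr)^\kappa)|Z_\tau|^\kappa$ for every $\eta$. $\square$

The next lemma is the only estimate we need far from the fixed points.

**Lemma 6.** *Let $|x|,|y|\le1$. As $\epsilon+|x-y|\to0$,*

$$\sup_{t\ge0}\big|X^{\epsilon,x}_{t\wedge\sigma}-X^{0,y}_t\big|\to0$$

*in probability, uniformly in $x$ and $y$. For $\epsilon>0$, we also have $\epsilon^{\kappa_*}\sigma\to0$ in the same sense.*

**Proof:** Fix small $\rho,\eta>0$. Choose $\rho'$ so that, at every fixed point, the right side of (11) is at most $\eta$ when the starting point is within $2\rho'$ of it.

By vi), each unperturbed solution is at distance less than $\rho'$ from $\mathcal Z$ at some integer time. The probability that this happens by time $n$ is lower semicontinuous in the starting point, and it increases to $1$. The convergence is therefore uniform on compact sets. By the tightness in ii), there is $n_0$ for which this probability exceeds $1-\eta$ for all $|y|\le1$.

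By i), the two solutions stay within $\rho'$ of each other on $[0,n_0]$ with probability tending to $1$. Stop at the first integer time at which one of them is within $\rho'$ of $\mathcal Z$. This time is at most $\sigma$ once $K\epsilon<\rho'$. Both solutions are then within $2\rho'$ of the same fixed point, and (11) applies to each.

Outside an event of probability $\eta$, the remaining time until $\sigma$ is the exit time used to prove (11). Its mean is $O(\epsilon^{-\alpha})$, and $\alpha<\kappa_*$. $\square$

## 5 Strong noise limit in general

### 5.1 The spike measure

Fix $\Psi\in\mathcal T$ and let $u(x)=\mathbb E\Psi(X^{0,x})$. By (11), $|u(x)|\le C|x|^\kappa$. By Lemma 6, $u$ is uniformly continuous on the unit ball.

The beginning of a path matters little. Let $w$ consist of a fixed initial piece, bounded in norm by $M$ and ending at $y$, followed by $X^{0,y}$. Then

$$|\mathbb E\Psi(w)-u(y)|\le CM^p.\tag{14}$$

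To see this, let $\Psi$ vanish on $\{\mathrm{ht}\le\rho\}$. The bound is trivial if $M>\rho$. Otherwise $w$ is within $2M$ of $X^{0,y}$, and $\Psi$ vanishes on both outside an event of probability $CM^\kappa$.

Likewise, $|\Psi|\le CM^p$ on any path bounded by $M$. Hence, for every stopping time $T$,

$$\big|u(x)-\mathbb E[u(X^{0,x}_T);T<\infty]\big|\le C\,\mathbb E\sup_{t\le T}|X^{0,x}_t|^p.\tag{15}$$

**Proposition 2.** *There is $v\in\mathcal H$ such that $u(x)=v(x)+o(|x|^\kappa)$ as $|x|\to0$.*

**Proof:** *Equicontinuity.* Let $|x-y|\le\theta|x|$ with $\theta\le1$, and let $2|x|\le r\le1/K$. By (3), the process

$$Z=\big(X^{0,x},\ (X^{0,x}-X^{0,y})/\theta\big)$$

has one-step error at most $C|Z_n|^2$, with $C$ independent of $\theta$. So Lemma 4 applies with $r_0=0$. For every $\delta>0$ and all $x',y'$, uniform continuity gives

$$|u(x')-u(y')|\le\delta+C_\delta|x'-y'|^p+C(|x'|+|y'|)^p.$$

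Apply (15) to both solutions at the exit time of $Z$. We get

$$|u(x)-u(y)|\le C\big(r+\delta r^{-\kappa}+C_\delta\theta^p\big)|x|^\kappa.$$

Choose $r$, then $\delta$, then $\theta$ small. For the remaining pairs $x,y$, use $|u|\le C|\cdot|^\kappa$. This shows that for every $\eta>0$ and all $x,y$,

$$|u_s(x)-u_s(y)|\le\eta|x|^\kappa+C_\eta|x-y|^\kappa+C_\eta s|x|^p.\tag{16}$$

Along some sequence $s\to0$, the functions $u_s$ therefore converge uniformly on compact sets to a function $v$ satisfying (9).

*Harmonicity.* By (15) with $T=t$, together with (3) and (16), $u_s-P_tu_s\to0$ uniformly on bounded sets. Thus $v\in\mathcal H$, and $v$ is homogeneous by Lemma 2. Since $G_1$ is compact, dominated convergence shows that $P_1u_s\to v$ uniformly on bounded sets along the sequence. The same then holds for $u_s$.

*Propagation to smaller scales.* Take $r$ in the sequence and $L>1$, and let $\delta=\sup_{|y|\le L}|u_r(y)-v(y)|$. By homogeneity, for all $y$,

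$$|u(y)-v(y)|\le\delta r^\kappa+C|y|^p/(Lr).$$

Apply Lemma 5 with $\epsilon=0$, and (15) with $T=\tau$. For every $|x|\le r$ we obtain

$$|u(x)-v(x)|\le C\big(\omega(r)+\delta+1/L\big)|x|^\kappa.$$

Choose $L$ large and then $r$ small. $\square$

We use the following fact. If finite positive measures on a Polish space have convergent integrals against every bounded Lipschitz function, then they are tight and converge weakly [Bo, Corollary 8.6.3].

Apply it after multiplying by Lipschitz cutoffs in the height. Proposition 2 and Lemma 3 then show that both limits in (4) exist. Writing $\mathbf n$ for $\mathbf n^z$, we have

$$\mathbf n_x(\Psi)=v(x),\qquad\mathbf n(\Psi)=\Phi(v).\tag{17}$$

Lemma 2 now proves part (C) of Theorem 2, with $c_\pm=\Phi(h_\pm)$. Lemma 3 shows that $\mathbf n=0$ for a trivial perturbation.

The measure $\mathbf n$ is carried by the closed set of paths that start at $0$ and end in $\mathcal Z$. Moreover,

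$$\{t:w(t)\notin\mathcal Z\}\text{ is an interval, for }\mathbf n\text{-almost every }w.\tag{18}$$

Indeed, consider the open set of paths whose distance to $\mathcal Z$ goes above $\rho$, then below $\rho'$, then above $\rho$ again. By (11) and the strong Markov property, $X^{0,x}$ belongs to it with probability at most $C_\rho|x|^\kappa(\rho')^{\kappa_*}$. So its $\mathbf n$-measure is at most $C'_\rho(\rho')^{\kappa_*}$. Let $\rho'\to0$.

### 5.2 Small spikes

Proposition 2 applies in particular to the linear equation. By scaling, the limit

$$h_*(x)=\lim_{s\to0}s^{-\kappa}\,\mathbb P\Big(s\sup_t|G_tx|>1\Big)$$

exists, and the measure $\mathbf n_x$ of the linear equation gives mass $\rho^{-\kappa}h_*(x)$ to $\{\mathrm{ht}>\rho\}$. Hence $h_*\in\mathcal H$, by (17). Stopping the martingale $h(G_tx)$ when $G_tx$ leaves the unit ball shows that $h\le Ch_*$.

Now use Lemma 5 with $\epsilon=0$ and $r=\sqrt\rho$. For $n<\tau$, the supremum of $|X_t-G_tx|$ on $[n,n+1]$ has conditional $L^p$ norm at most $Cr|Z_n|$. By Lemma 4,

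$$\mathbb P\Big(\sup_t|X^{0,x}_t-G_tx|>\eta\rho\Big)\le C\big(r^{-\kappa}+(\eta\rho)^{-p}r^{p+1}\big)|x|^\kappa\le C_\eta\,\rho^{-\kappa/2}|x|^\kappa.$$

Let $\Psi\in\mathcal T$ lie between the indicators of $\{\mathrm{ht}>(1+\eta)\rho\}$ and $\{\mathrm{ht}>(1-\eta)\rho\}$. For small $\eta$ and $\rho$, it follows that

$$|\rho^\kappa\mathbf n_x(\Psi)-h_*(x)|\le\big(C\eta+C_\eta\rho^{\kappa/2}\big)|x|^\kappa.$$

Apply $\Phi$, then let $\rho\to0$ and $\eta\to0$. We find $\rho^\kappa\mathbf n(\mathrm{ht}>\rho)\to\Phi(h_*)$. By Lemma 3, this limit is positive for a non-trivial perturbation. Part (A) is proved.

### 5.3 The point process of spikes

We cut the trajectory into cycles. Fix $r\le1/K$ and an integer $\ell$. A cycle starts from a point $x$ with $|x|\le\epsilon/r$ and has up to three phases.

1. Run the equation for time $\ell$.
2. Starting afresh from $X_\ell$, run it until the time $\tau$ of Lemma 5. If the exit is from below, the cycle ends.
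3. If the exit is from above, or if $|X_\ell|>r$, continue until the first integer time at which $\mathrm{dist}(X,\mathcal Z)<K\epsilon$.

A finite cycle ends within $\epsilon/r$ of a fixed point, and the next cycle starts there. Let $\Theta$ be the duration of the cycle and $w$ its shape. We put $\Psi(w)=0$ if $\Theta=\infty$.

The cycles are not identically distributed. However, when $\ell$ is large, their starting points hardly matter. Call a quantity $Q$ *negligible* if

$$\lim_{r\to0}\ \limsup_{\ell\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{|x|\le\epsilon/r}\ \frac{|Q|}{\ell\epsilon^\kappa}=0.$$

**Proposition 3.** *For each $\Psi\in\mathcal T$, the quantities*

$$\mathbb E\Psi(w)-\ell\epsilon^\kappa\mathbf n(\Psi)\qquad\text{and}\qquad\mathbb E\min\big(1,\epsilon^\kappa(\Theta-\ell)\big)$$

*are negligible.*

**Proof:** The symbols $o$ and $O$ refer to $\epsilon\to0$ at fixed $r$ and $\ell$, uniformly in $x$. By (3), $X_\ell=\epsilon Y_\ell+G_\ell x+O(\epsilon^2)$ in $L^p$. Lemmas 1 and 3 and the bound (9) give

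$$\mathbb E|X_\ell|^\kappa\le C\epsilon^\kappa(\ell+r^{-\kappa})+o(\epsilon^\kappa),$$

$$|\mathbb Ev(X_\ell)-\epsilon^\kappa\mathbb Ev(Y_\ell)|\le\epsilon^\kappa(C\eta\ell+C_\eta r^{-\kappa})+o(\epsilon^\kappa).$$

Thus $\omega(r)\mathbb E|X_\ell|^\kappa$ is negligible. By (17), so is $\mathbb Ev(X_\ell)-\ell\epsilon^\kappa\mathbf n(\Psi)$.

The supremum of $|X|$ during phase 1 has $p$-th moment $O(\epsilon^p)$, so we may discard the event $|X_\ell|>r$. Let $M$ be the supremum of $|X|$ during phases 1 and 2, and let $\bar X$ be the position at the end of phase 2. By (12), $\mathbb EM^p$ is negligible, and hence so is $\mathbb P(|\bar X|>1)$. Phase 3 takes place on the event $\mathcal E$, which has probability $O(\epsilon^\kappa)$.

When $|\bar X|\le1$, Lemma 6 lets us replace phase 3 by the unperturbed solution from $\bar X$. This changes $\mathbb E\Psi(w)$ by $o(\epsilon^\kappa)$. By (14), the difference $\mathbb E\Psi(w)-\mathbb E[u(\bar X);\mathcal E]$ is then negligible.

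Proposition 2 gives $|u(y)-v(y)|\le\eta|y|^\kappa+C_\eta|y|^p$ for every $\eta$. By (12), we may therefore replace $u$ by $v$ with a negligible error. By (13), $\mathbb E[v(\bar X);\mathcal E]-\mathbb Ev(X_\ell)$ is negligible. This proves the first claim.

The mean duration of phase 2 is at most $C\,\mathbb E|X_\ell/\epsilon|^\alpha\le C(\ell+r^{-\kappa})^{1/2}+o(1)$. On $\{|\bar X|\le1\}$, phase 3 contributes $\mathbb P(\mathcal E)\,o(1)=o(\epsilon^\kappa)$ to the second quantity, by Lemma 6. This proves the second claim. $\square$

**Proof of Theorem 2(B):** Choose a countable subfamily of $\mathcal T$ that determines vague convergence. By a diagonal argument, we can let $r\to0$ and $\ell\to\infty$ slowly with $\epsilon$, so that the following hold at every fixed point:

- $\ell\epsilon^\kappa\to0$ and $\epsilon/r<\sqrt\epsilon$;
- for each $\Psi$ in the subfamily, both quantities of Proposition 3 are $o(\ell\epsilon^\kappa)$, uniformly in $x$.

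Take $\rho$ less than half the smallest distance between fixed points, with $\mathbf n^z(\mathrm{ht}=\rho)=0$ for all $z$. Call a cycle *large* if its height exceeds $\rho$. Any other finite cycle ends near the fixed point where it started. A cycle is infinite with conditional probability $o(\ell\epsilon^\kappa)$.

Let $A\subset\{\mathrm{ht}>\rho\}$ be a continuity set of $\mathbf n$. Given the past, the next cycle has its shape in $A$ with probability $\ell\epsilon^\kappa(\mathbf n(A)+o(1))$, uniformly. If $j$ is the index of the first large cycle and $w$ is its shape, it follows that

$$\mathbb P\big(\ell\epsilon^\kappa j\le t,\ w\in A\big)\to\mathbf n(A)\int_0^te^{-s\,\mathbf n(\mathrm{ht}>\rho)}\,ds.$$

The sum of $\min(1,\epsilon^\kappa(\Theta-\ell))$ over the first $\min(j,t/(\ell\epsilon^\kappa))$ cycles has mean tending to $0$. So, on $\{\ell\epsilon^\kappa j\le t\}$, the large cycle starts and ends at fast time $j\ell+o(\epsilon^{-\kappa})$, in probability.

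If $\kappa=\kappa_*$, the fast time $\epsilon^{-\kappa}$ equals $1/J$ in the original time. We have thus found the law of the first point of the announced Poisson process. If $\kappa>\kappa_*$, then with probability tending to $1$ no large cycle starts in a bounded interval of the original time. The strong Markov property at the ends of the large cycles now gives the convergence of their whole sequence.

Each spike lies inside one cycle, because $\epsilon/r<\sqrt\epsilon$. Suppose that the shapes of some cycles converge to a path $w$ satisfying (18). Between the first and last times at which $w$ is at distance $\rho'$ from $\mathcal Z$, it stays bounded away from $\mathcal Z$. So for small $\epsilon$ a single spike covers this time interval. Since $\rho'$ is arbitrary, this spike converges to $w$, and the heights of the other spikes in the cycle tend to $0$. This proves the convergence of the spikes.

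Outside the large cycles, $X$ stays within $\rho$ of the current fixed point. Letting $\rho\to0$ gives the convergence of the graphs. $\square$

The proof is valid for any starting point within $K\epsilon$ of $\mathcal Z$. Lemma 6 holds, with the same proof, for any fixed starting point $x=y$. Starting from $x$ therefore only adds one instantaneous initial piece, with the law of $X^{0,x}$. Together with Theorem 1, this gives Corollary 1.

## 6 Strong noise limit in finite dimension

### 6.1 Proof of Theorem 1

Condition i) follows from Taylor's formula, the Burkholder inequality and Gronwall's lemma. Condition ii) is immediate, and vi) is a). A negative top Lyapunov exponent makes $\Lambda(q)$ negative for small $q>0$, which gives iii). A subspace that is invariant for (2) is invariant under each $A_k$, which gives iv).

It remains to check v) and the hypothesis of (C). Let $\Gamma$ be the semigroup generated by the matrices

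$$\exp\Big[t\Big(A_0-\tfrac12\sum_{k\ge1}A_k^2+\sum_{k\ge1}\theta_kA_k\Big)\Big],\qquad t\ge0,\ \theta\in\mathbb R^m.$$

By the support theorem [SV], $\Gamma$ and the union of the supports of the $G_t$ have the same closure. By b), $\Gamma$ acts irreducibly.

The top exponent is negative and simple. Hence there are $\gamma_n\in\Gamma$ such that $\gamma_n\to0$ and $\gamma_n/\|\gamma_n\|$ converges to a rank one matrix $\gamma_\infty$. By irreducibility, some $\gamma\in\Gamma$ has $\mathrm{tr}(\gamma\gamma_\infty)\ne0$. For large $n$, the matrix $g=(\gamma\gamma_n)^2$ then has a simple, strictly dominant eigenvalue $\mu\in(0,1)$. Let $e$ be a corresponding unit eigenvector.

For any $x\ne0$, irreducibility provides $x'\in\Gamma x$ such that $\mu^{-k}g^kx'$ tends to a nonzero multiple of $e$. So $\mu$ is a multiplier, and the hypothesis of (C) holds.

Write $g$ as a product of generators, and multiply all their durations by $t$. We obtain an entire function $g(t)$ with $g(0)=1$ and $g(1)=g$. Near $t=1$, its dominant eigenvalue is continuous, and it is a multiplier by the same argument. It is not constant, because $\det(g(t)-\mu)$ is entire and does not vanish at $t=0$. So the multipliers contain an interval, and v) holds. Theorem 2 now gives Theorem 1, with $\mathbf n_\pm=\mathbf n_{\pm e}$. $\square$

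### 6.2 Compact manifolds

The result also holds for smooth SDEs on a compact Riemannian manifold. Read the equation in normal coordinates at a fixed point, and extend its coefficients to $\mathbb R^d$. Use the extended equation in Lemma 5, in (15), and in the first two phases of each cycle. Extend $u$ by zero outside the chart, and end a cycle with phase 3 whenever the chart has been left.

The two equations have the same solution until it leaves the chart. This happens with probability at most $C\,\mathbb EM^p$, an error that (15) and Proposition 3 already allow. The bound (11) is local. Apart from local estimates, Lemma 6 uses only the continuity of solutions in $(\epsilon,x)$. The rest of the proof is unchanged.

### 6.3 An example

The basic example of [BB] is $dX=\frac{\lambda^2}2(\epsilon-bX)dt+\lambda X\,dB$, with $b>-1$. Here $\Lambda(q)=q(q-b-1)/2$, so $\kappa=b+1$ and $\mathbf n_x(\mathrm{ht}>\rho)=(|x|/\rho)^{b+1}$. By Itô's formula,

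$$\frac d{dt}\mathbb EY_t^{b+1}=\frac{b+1}2\,\mathbb EY_t^b\ \longrightarrow\ \frac{b+1}{2\Gamma(b+1)}.$$

By (4), spikes above $\rho$ occur at rate $J(b+1)\rho^{-b-1}/(2\Gamma(b+1))$. This agrees with the passage time law in [BB, Section 4.2].

## 7 Earlier work: Comparison

**Spikes.** Kolb and Liesenfeld [KL] extended [BB] to one-dimensional equations without scale invariance. We borrow their idea of a cycle decomposition. Their cycles regenerate at a point, which ours cannot do. The papers [BCCNP] and [BBCCNP] both single out spikes in higher dimension as an open problem. The first treats two fixed points on the line and introduces the Hausdorff convergence used in (B). The second obtains the jump process, without its spikes, for non-demolition measurements in any finite dimension.

**Degenerate diffusions.** The role of $\kappa$ in escape probabilities goes back to Baxendale and Stroock [BS], who proved two-sided bounds under hypoellipticity.

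The closest work is that of Freidlin and Koralov [FK]. They work in $\mathbb R^d$, and assume that the diffusion away from the invariant sets, its angular part, and the perturbation are all elliptic. They find the power-law time scales, and they show that exit distributions forget the starting point and that metastable distributions do not depend on the perturbation. They also allow invariant surfaces and repelling sets, which we do not.

Their main theorem gives the law at a single time, well separated from these time scales. Theorem 2 describes the whole trajectory on the critical scale itself. It needs none of the three ellipticity assumptions, and it holds in infinite dimension.

**Affine recursions.** For affine recursions in $\mathbb R^d$, $\kappa$ is the tail exponent of Kesten [Ke]; see also Goldie [Go]. Their extremes and large excursions are described in [GL] and [CM]. These results are the discrete-time counterpart of the affine case of Theorem 1. The operator $\mathcal K$ and the change of measure by $h$ come from this theory, and the formula for $\Phi$ has a scalar precursor in [BDZ].

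Equation (1) is nonlinear at the scale of the spikes, so these results do not apply to it. Lemma 4 is what transfers information from the linear equation, and Section 3 obtains that information without a spectral gap or a compact sphere.

## 8 Discussion

The one-dimensional picture of [BB] persists with any number of components. The scale function is replaced by the space $\mathcal H$, and the conversion between local time and physical time is replaced by the functional $\Phi$. Universality holds because $\mathcal H$ has dimension at most two. Some questions lie outside our results.

- Condition v) cannot simply be dropped. In $\mathbb C=\mathbb R^2$, the flow $G_t=e^{(1+i)(B_t-t)}$ keeps each solution on a logarithmic spiral. The first measure in (4) then rotates with $\log s$ and has no limit.
- We do not treat reducible linearizations, such as the diagonal ones produced by non-demolition measurements. Nor do we treat noise that vanishes to second order, for which $\kappa$ does not exist.
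- The velocity field in Proposition 1 is smooth in space and white in time. Replacing it by a solution of the stochastic Navier–Stokes equations would require a version of Section 3 for operators driven by a Markov process.

## Appendix: The dynamo computation

We prove Proposition 1. Equation (5) is affine, so the left side of (3) vanishes. A direct computation on each cosine–sine pair shows that its Itô drift is $A_0=D\Delta+\frac12\sum(\mathbf a\cdot\nabla)^2$, with one term for each pair.

**Regularity and compactness.** In each Sobolev space $H^j$, the symmetric part of $L_{\mathbf u}$ is bounded. In Itô's formula for $|X|_j^2$, the martingale coefficients are thus $O(|X|_j^2)$. The correction terms are $O(|X|_{j+1}|X|_j)$, and the Laplacian absorbs them.

The usual parabolic energy estimates [RL] then give i), and also $\big\||G_1x|_{H^1}\big\|_{L^q}\le C_q|x|_{H^{-2}}$. Since $\sum_{\mathbf k\neq0}|\mathbf k|^{-4}<\infty$, the Hilbert–Schmidt norm of $G_1:L^2\to H^1$ has all moments. This gives ii).

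For large $D$, the $L^2$ estimate gives $\mathbb E|G_tx|^2\le e^{-t}|x|^2$, and hence $\Lambda(2)<0$. Anywhere below the threshold, $\Lambda(q)<0$ for small $q$, and vi) follows.

**Aperiodicity.** The set $\mathcal O(x)$ is stable under $e^{t(D\Delta+L_{\mathbf u})}$ for $\mathbf u\in\mathcal U$. Indeed, pull $G_tx$ back by the flow of diffeomorphisms generated by $\sum\mathbf u_k\circ dB^k$. The result solves a parabolic equation without stochastic integrals, and it depends continuously on the flow in $C([0,t],C^4)$. The flow of $\mathbf u$ belongs to the support of the random flow in this space [Ku, Section 5.7].

Taking $\mathbf u=0$, we see that $\mathcal O(x)$ contains $e^{tD\Delta}x$. This curve decays exponentially with a limiting direction, so every $s<1$ is a multiplier. Replacing $\mathbf u$ by $\mathbf u/t$ and letting $t\to0$ shows that $\mathcal O(x)$ is also stable under $e^{L_{\mathbf u}}$.

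**Irreducibility.** A closed invariant subspace is stable under translations, since $\mathcal U$ contains the constant fields. Its complexification is therefore a sum of spaces $W_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$, with $W_{\mathbf k}\subset\mathbf k^\perp$. For $\mathbf q=\pm\mathbf e_j$ and $\mathbf a\perp\mathbf q$, the map

$$\mathbf v\mapsto(\mathbf v\cdot\mathbf q)\,\mathbf a-(\mathbf a\cdot\mathbf k)\,\mathbf v$$

sends $W_{\mathbf k}$ into $W_{\mathbf k+\mathbf q}$. It is injective when $\mathbf a\cdot\mathbf k\ne0$, and such an $\mathbf a$ exists unless $\mathbf k$ is parallel to $\mathbf q$. These moves are reversible and connect $\mathbb Z^3\setminus\{0\}$. So all the $W_{\mathbf k}$ have the same dimension.

Suppose that this dimension is not zero. Take $\mathbf k=(1,1,1)$, a nonzero $\mathbf v\in W_{\mathbf k}$, and $\mathbf q=\mathbf e_j$ with $\mathbf v\cdot\mathbf q\ne0$. The choice $\mathbf a=\mathbf k\times\mathbf q$ gives a nonzero image orthogonal to $\mathbf q$. The choice $\mathbf a=\mathbf k-\mathbf q$ gives an image that is not orthogonal to $\mathbf q$. So the dimension is $2$, and iv) holds.

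**Growth of a moment.** We use helical pulses with random phases, an idea taken from [GB]. Let $\mathrm J_0,\mathrm J_1$ be the Bessel functions, and let $\mu$ be the first positive zero of $\mathrm J_0$. Then $\beta=\mu\,\mathrm J_1(\mu)\approx1.25$ exceeds $1$. Set

$$\mathbf u'=\mu\big(\sin(x_3+\phi),\cos(x_3+\phi),0\big),\qquad\mathbf u''=\mu\big(\sin(x_2+\phi),0,-\cos(x_2+\phi)\big).$$

For such shears, $e^{L_{\mathbf u}}X=(1+D\mathbf u)X(\mathbf x-\mathbf u)$, where $D\mathbf u$ is the Jacobian matrix. Averaged over $\phi$, these operators are Fourier multipliers. On the modes $(0,v_2,v_3)e^{ix_1}$ they act respectively as

$$\begin{pmatrix}0&i\beta\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\-i\beta&0\end{pmatrix}.\tag{19}$$

The product of these matrices has the eigenvalue $\beta^2>1$. The phase averages of $e^{\delta A_0+L_{\mathbf u}}$ are Fourier multipliers too, and on these modes they tend to (19) as $\delta\to0$. Fix a small $\delta$, with $1/(2\delta)$ an integer, for which their product still has spectral radius greater than $1$.

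By Girsanov's theorem, we can add to the velocity the fields $\mathbf u'/\delta$ and $\mathbf u''/\delta$ alternately, each for time $\delta$. Under the new measure, the mean of $G_n$ is the product of the operators $e^{\delta A_0+L_{\mathbf u}}$. Its average over independent phases has norm at least $e^{cn}$. So for some deterministic choice of phases, the Girsanov density $R_n$ satisfies $\|\mathbb E[R_nG_n]\|\ge e^{cn}$.

For $q\ge2$ with conjugate exponent $q'$, we have $(\mathbb ER_n^{q'})^{q/q'}\le e^{Cn}$, with $C$ independent of $q$. Hölder's inequality gives $\Lambda(q)\ge cq-C$. This proves iii).

**Universality.** Let $\Pi_1=\lim_{t\to\infty}e^{tD}e^{tD\Delta}$ be the projection on the modes $|\mathbf k|=1$. The set $\overline{\mathbb R_+\mathcal O(x)}$ is stable under all the operators $\Pi_1e^{L_{\mathbf u}}$. By irreducibility, it contains a field in the range of $\Pi_1$ whose $\mathbf e_1$ mode is nonzero.

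For $\mathbf u=\mu\,\mathbf e_2\sin x_3$, the operator $\Pi_1e^{L_{\mathbf u}}$ removes the modes $\pm\mathbf e_2$ and leaves the other modes with $|\mathbf k|=1$ unchanged. Similarly, $\mathbf u=\mu\,\mathbf e_3\sin x_2$ removes the modes $\pm\mathbf e_3$. If the remaining mode has $v_3\neq0$, apply $\Pi_1e^{L_{\mathbf u'}}$, which acts on it by the first matrix in (19). A translation then yields a positive multiple of $\mathbf e_2\cos x_1$. So the last case of (C) applies.

**Non-triviality.** If the perturbation were trivial, some $y\in H$ would satisfy $L_{\mathbf u}(y+\mathbf b)=0$ for all $\mathbf u\in\mathcal U$. The constant fields force $y=0$, and the other fields then force $\mathbf b=0$.

Finally, the unperturbed equation is linear, so the power law for the heights is exact, by Section 5.2. $\square$
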